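\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ds}{\Delta_{\rm s}}
\newcommand{\Dr}{\Delta_{\rm rot}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf When Rotational Graviton Modes Compete in the Brane World}

\vspace{20pt}
\underline{ABSTRACT}
\end{center}

For a brane world with one infinite extra dimension and compact factors with arbitrary warping, we determine when the rotational graviton modes can compete with the s-wave correction to Newton's law at large distances. They can do so, for suitable radii, if and only if the s-wave spectrum has a mass gap. A power-law s-wave correction always exceeds the entire rotational tower by a factor of order $r^4$ or more, and this exponent is attained by the smeared D3-brane. When there is a gap, each compact factor has a critical size above which its rotational modes dominate exponentially. We solve the M5/M5 system for all radii and find that the critical radius of its square torus is about $1.24/k$.

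\section{Introduction}

Gravity can appear four-dimensional at long distances because the extra dimensions are compact \cite{add}, or because a warp factor binds a massless graviton to a brane \cite{rs}. Brane worlds that descend from ten or eleven dimensions use both mechanisms \cite{clp}. Newton's law then receives a relative correction $\Ds(r)$ from the massive s-wave gravitons, which are constant on the compact space, and a correction $\Dr(r)$ from the gravitons that rotate about it.

V\'azquez-Poritz \cite{vp} compared these corrections for the D3, D4, D5 and M5/M5 origins, with all radii set by the warping scale $1/k$. The rotational modes were subleading except in the M5/M5 case, where they enter at the same order as the s-wave. This was attributed to a torus that grows along the infinite dimension, and it was suggested that other geometries might give further amplification.

Other work has dealt with the s-wave or with particular backgrounds. The s-wave correction for general five-dimensional warping was analysed in \cite{cehs}, and the gapped continuum of the linear dilaton in \cite{clp,mq,fmq}. Yukawa terms from unwarped compact spaces were obtained in \cite{ks}, and six-dimensional models with a growing circle were studied in \cite{mv}. The closest precedent for our gapless bound is due to Dubovsky, Rubakov and Tinyakov \cite{drt}. They found that a light massive scalar in the Randall--Sundrum background gives a $1/r^7$ potential, four powers below the $1/r^3$ graviton correction. Heat kernels with and without a positive potential are compared in \cite{fkp}. The zero mode is retained in that comparison, whereas here it has to be subtracted.

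We settle the question for arbitrary warp factors. Say that the rotational modes \emph{compete} if $\Dr\geq c\,\Ds$ for some $c>0$ and all sufficiently large $r$. Our results are the following.

\begin{enumerate}
\item If the s-wave spectrum has no gap, the rotational modes never compete, however large the compact space is and however fast it grows. When $\Ds$ is a power law, $\Dr/\Ds=O(r^{-4})$, and the exponent cannot be improved.
\item If the s-wave spectrum has a gap, each compact factor has a finite, nonzero critical size. The ratio $\Dr/\Ds$ grows exponentially precisely when some factor exceeds its critical size.
\item For the M5/M5 origin, $\Dr/\Ds$ tends to an explicit constant below the critical size and grows linearly in $r$ at it.
\end{enumerate}

As in \cite{clp,vp}, we take the reflected background as given and compute the exchange of spin-two modes. Fields of lower spin are not included. The polarization factor $4/3$ is common to all massive gravitons and cancels from $\Dr/\Ds$, so we omit it.

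In section 2 we set up the general problem and bound the rotational tower by a single auxiliary mode. Section 3 treats gapless spectra, and section 4 shows that the exponent found there is optimal. Section 5 treats gapped spectra, and section 6 contains the solution for M5/M5. Conclusions follow in section 7.

\section{General warped origin}

We consider the metric
\begin{equation}
ds^2=e^{2A(|z|)}(-dt^2+dx_i^2+dz^2)+\sum_a e^{2B_a(|z|)}\,ds^2(X_a),
\label{metric}
\end{equation}
where $i=1,2,3$ and the $X_a$ are finitely many closed connected manifolds of dimensions $d_a$. The functions $A$ and $B_a$ are smooth on $[0,\infty)$ and vanish at $z=0$. Our only further assumption is that the massless graviton is normalizable:
\begin{equation}
V\equiv\int_0^\infty w\,dz<\infty,\qquad w\equiv e^{3A+\sum_a d_aB_a}.
\end{equation}
We fix a unit of length. The letters $C$ and $c$ denote positive constants that depend on the background and may change from line to line.

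Transverse traceless fluctuations obey the massless scalar wave equation \cite{cehs,be}. Let $\mathcal{Y}_j$ be an orthogonal basis of products of Laplace eigenfunctions on the $X_a$, with eigenvalues $\lambda_{a,j}$ and unit mean square. The s-wave is $j=0$. An even mode of four-dimensional mass $m$ satisfies
\begin{equation}
\cH_j\phi\equiv-\frac1w(w\phi')'+W_j\phi=m^2\phi,\qquad \phi'(0)=0,\qquad
W_j=\sum_a\lambda_{a,j}\,e^{2A-2B_a}.
\label{wave}
\end{equation}

We use the standard eigenfunction expansion for this self-adjoint problem \cite{weid}. Let $u_j(z,m)$ solve (\ref{wave}) with $u_j(0,m)=1$. There is a measure $\mu_j$ on $m\geq0$ for which $f\mapsto\hat f(m)=\int f u_j w\,dz$ is unitary from $L^2(w\,dz)$ onto $L^2(\mu_j)$ and turns $\cH_j$ into multiplication by $m^2$. It obeys $\int d\mu_j/(1+m^2)<\infty$, and $f(z)=\int\hat f u_j\,d\mu_j$ for $f$ in the domain of $\cH_j$. Thus $d\mu_j$ is the squared wave function on the brane times the density of states. The only massless mode is the constant, with $\mu_0(\{0\})=1/V$.

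Place two masses on the brane at the same point of the compact space, and average over that point. The average has no effect for spheres and tori. The potential is
\begin{equation}
U(r)=-\frac{G_4M_1M_2}{r}\,\big(1+\Ds+\Dr\big),
\end{equation}
where
\begin{equation}
\Ds=VF_0,\qquad \Dr=V\sum_{j\neq0}F_j,\qquad F_j(r)=\int_{m>0}e^{-mr}\,d\mu_j(m).
\end{equation}
The s-wave gap $m_g$ is the infimum of the support of $\mu_0$ in $m>0$.

We now bound the whole rotational tower by one mode. Put $\kappa_j=\min_{[0,1]}W_j$, so that $\kappa_j\geq c\sum_a\lambda_{a,j}$. Choose $0<\kappa\leq1$ with $\kappa\leq\kappa_j$ for all $j\neq0$, and define
\begin{equation}
\tilde\cH=\cH_0+\kappa\,{\bf 1}_{[0,1]}.
\end{equation}
Quantities belonging to $\tilde\cH$ will carry a tilde.

The diagonal of the kernel of $e^{-r\sqrt{\cH_j}}$ is
\[
P_j(r,z)=\int e^{-mr}u_j(z,m)^2\,d\mu_j .
\]
By the Feynman--Kac formula, a heat kernel decreases when the potential increases. The same is true of $P_j$, because
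\[
e^{-mr}=\int_0^\infty \frac{r}{\sqrt{4\pi s^3}}\,e^{-r^2/4s}\,e^{-sm^2}\,ds .
\]
Hence $P_j\leq\tilde P\leq P_0<\infty$ for $j\neq0$.

For $m^2\leq\kappa_j/2$, equation (\ref{wave}) gives $(wu_j')'\geq\frac12\kappa_jwu_j$ on $[0,1]$. Since $w$ is bounded above and below there, iteration gives $u_j(1,m)\geq\cosh(c\sqrt{\kappa_j})$. Splitting the integral for $F_j$ at $m^2=\kappa_j/2$, we obtain
\begin{equation}
F_j(r)\leq 4e^{-2c\sqrt{\kappa_j}}\,\tilde P(r,1)+e^{-r\sqrt{\kappa_j/8}}\,P_0(r/2,0).
\end{equation}
By Weyl's law the sum over $j$ converges, so $\Dr(r)$ is finite for every $r>0$. Moreover $\tilde u(1,m)$ is bounded for $m\leq1$, while the masses $m>1$ contribute at most $e^{-(r-1)}\tilde P(1,1)$ to $\tilde P(r,1)$ when $r\geq1$. Therefore
\begin{equation}
\Dr(r)\leq C\tilde F(r)+Ce^{-cr},\qquad r\geq1.
\label{tower}
\end{equation}

\section{Gapless origins}

Suppose that $m_g=0$. Define the accumulated spectral weights
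\[
N(m)=\mu_0\big((0,m]\big),\qquad n(m)=\tilde\mu\big([0,m]\big).
\]
Both are at most $C(1+m^2)$, and
\begin{equation}
F_0(r)=r\int_0^\infty e^{-mr}N(m)\,dm,\qquad \tilde F(r)=r\int_0^\infty e^{-mr}n(m)\,dm.
\label{laplace}
\end{equation}
We have $F_0(r)\geq N(m)e^{-mr}$ with $N(m)>0$ for every $m>0$. So $F_0$ decays more slowly than any exponential, and the last term of (\ref{tower}) is negligible in all that follows.

\paragraph{A bound on the spectral weight.}
The key step is to show that there are constants $c_0$ and $C$ with the following property. If $0<m<m'$ and
\begin{equation}
m^2+m^2\int_{x>m'}\frac{d\mu_0(x)}{x^2-m^2}\leq c_0,
\label{cond}
\end{equation}
then
\begin{equation}
n(m)\leq C\,m^4\,N(m').
\label{key}
\end{equation}
The idea is that a light rotational state overlaps the massless graviton but is almost zero on the brane. Light s-wave states must supply the cancellation.

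Take $c_0\leq\kappa$. Let $\Pi$ be the spectral projection of $\tilde\cH$ onto masses at most $m$, and put $\sigma=\|\Pi 1\|$. We have $\tilde\cH1=\kappa{\bf 1}_{[0,1]}$. Also $\tilde u(z,x)\geq1$ for $z\in[0,1]$ and $x^2\leq\kappa$. For $x\leq m$, the $\tilde\cH$-transform of the constant function is therefore
\[
\frac{\kappa}{x^2}\int_0^1\tilde u(z,x)\,w\,dz\geq\frac{c}{m^2}.
\]
Squaring and integrating over $x\leq m$ gives
\begin{equation}
\sqrt{n(m)}\leq Cm^2\sigma.
\label{nsigma}
\end{equation}

It remains to bound $\sigma$, which we may assume is nonzero. Set $\phi=\Pi1/\sigma$ and $\phi_s=e^{s\tilde\cH}\phi$ for $s\geq0$. The function $\tilde u(z,x)$ is bounded for $z,x\in[0,1]$. The Cauchy--Schwarz inequality and (\ref{nsigma}) then give
\begin{equation}
|\phi_s(z)|\leq Ce^{sm^2}\sqrt{n(m)}\leq Ce^{sm^2}m^2\sigma,\qquad 0\leq z\leq1.
\label{sup}
\end{equation}

Now expand $\phi$ in s-wave modes, with a hat denoting the $\cH_0$-transform. The operators $\cH_0$ and $\tilde\cH$ have the same domain, and $\hat\phi(0)=\langle1,\phi\rangle=\sigma$. Hence
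\begin{equation}
\phi(0)=\frac{\sigma}{V}+\int_{0<x\leq m'}\hat\phi\,d\mu_0+\int_{x>m'}\hat\phi\,d\mu_0.
\label{expand}
\end{equation}
Since $\|\phi\|=1$, the first integral is at most $\sqrt{N(m')}$ in modulus.

For the second we use the separation of the two mass ranges, as in the perturbation theory of spectral subspaces \cite{dk}. With $f_s=\kappa{\bf 1}_{[0,1]}\phi_s$, we have
\[
\partial_s\big(e^{-sx^2}\hat\phi_s\big)=e^{-sx^2}\hat f_s .
\]
On $x>m'$, the norm of $e^{-sx^2}\hat\phi_s$ is at most $e^{-s(m'^2-m^2)}$. Consequently
\[
\hat\phi(x)=-\int_0^\infty e^{-sx^2}\hat f_s(x)\,ds,\qquad x>m'.
\]
The function $u_0(z,x)$ is bounded on $0\leq z\leq1$ uniformly in $x$, because the logarithmic derivative of $u_0^2+u_0'^2/x^2$ is at most $2|w'/w|$. Using (\ref{sup}), we find
\[
|\hat\phi(x)|\leq \frac{Cm^2\sigma}{x^2-m^2},\qquad x>m'.
\]
Insert this in (\ref{expand}), and bound $\phi(0)$ by (\ref{sup}) at $s=0$. The result is
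\[
\frac{\sigma}{V}\leq\sqrt{N(m')}+C\sigma\Big(m^2+m^2\int_{x>m'}\frac{d\mu_0(x)}{x^2-m^2}\Big).
\]
If $c_0$ is small enough, (\ref{cond}) implies $\sigma\leq2V\sqrt{N(m')}$. Together with (\ref{nsigma}), this proves (\ref{key}).

\paragraph{Power-law corrections.}
Fix $0<\epsilon<1$ and take $m'=(1+\epsilon)m$. For $m\leq1$ and $x>m'$,
\[
\frac{m^2}{x^2-m^2}\leq C_\epsilon\min(1,x^{-2}).
\]
By dominated convergence, (\ref{cond}) holds for all sufficiently small $m$. For those masses
\begin{equation}
n(m)\leq Cm^4N\big((1+\epsilon)m\big).
\label{dilate}
\end{equation}
Substitute this in (\ref{laplace}) and use $m^4e^{-\epsilon mr}\leq C_\epsilon r^{-4}$. The remaining masses contribute an exponentially small term. With $\theta=(1-\epsilon)/(1+\epsilon)$ and (\ref{tower}), we conclude that every gapless background obeys
\begin{equation}
\Dr(r)\leq\frac{C_\theta}{r^4}\,\Ds(\theta r)\qquad\text{for all } 0<\theta<1,\quad r\geq1.
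\label{universal}
\end{equation}
In particular,
\begin{equation}
\frac{\Dr}{\Ds}=O(r^{-4})\qquad\text{whenever }\ \Ds(r/2)\leq C\Ds(r)\ \text{ for large } r.
\label{power}
\end{equation}
This covers every power law, with or without logarithms. It applies to the D3, D4 and M5 origins with any radii.

\paragraph{Stretched exponential corrections.}
Suppose instead that $e^{-r^\alpha}\leq\Ds(r)\leq Cr^{-p}$ for large $r$, with $0<\alpha<p/(p+1)$. Then $N(y)\leq eF_0(1/y)=O(y^p)$ as $y\to0$. Put $m_r=2r^{\alpha-1}$, and for $m\leq m_r$ take $m'=m+1/r$. Splitting the integral at $x=2m_r$ bounds the left side of (\ref{cond}) by
\[
m_r^2+\tfrac12rm_rN(2m_r)+\tfrac43\int_{x>2m_r}\frac{m_r^2}{x^2}\,d\mu_0.
\]
This tends to zero, since $(1-\alpha)(1+p)>1$. Equations (\ref{laplace}) and (\ref{key}) give $\tilde F\leq Cm_r^4F_0+Ce^{-2r^\alpha}$, and so
\begin{equation}
\frac{\Dr}{\Ds}=O\big(r^{-4(1-\alpha)}\big).
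\label{stretch}
\end{equation}

\paragraph{Arbitrary corrections.}
Finally we show, with no assumption on the form of $\Ds$, that
\begin{equation}
\liminf_{r\to\infty}\frac{\Dr(r)}{\Ds(r)}=0.
\label{liminf}
\end{equation}
We test the two corrections against a truncated growing exponential. This is in the spirit of the truncated moment arguments used for heavy-tailed distributions by Foss and Korshunov \cite{fk}.

If (\ref{liminf}) fails, then (\ref{tower}) and continuity give $\tilde F\geq c_1F_0$ for all $r\geq1$, with $c_1>0$. Let $K$ be large. Put $m_K=c_2/K$ and $\delta=m_K/2$, where $c_2$ is a small constant fixed below. Define
\[
g(m)=\int_1^Re^{(\delta-m)r}\,dr .
\]
Since $\int_1^\infty e^{\delta r}F_0\,dr=\infty$, we can choose $R\geq2$ so that $\int_{m>0}g\,d\mu_0=K$. Then
\begin{equation}
\int g\,d\tilde\mu\geq c_1K.
\label{contra}
\end{equation}
We will bound the left side by a constant. None of the constants below depends on $K$.

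Set $\eta(m)=1/R+\max(m-\delta,0)$. For $m\leq\delta$ set $T(m)=R$, and for $\delta<m\leq1$ set $T(m)=\min\big(R,2/(m-\delta)\big)$. Then $T\geq2$ and $T\geq1/\eta$. Restricting the integral for $g$ to $[1,T]$ shows that $g\geq c/\eta$ on $(0,1]$.

Take $m'=m+\eta(m)$. For $x>m'$ we have $\eta(x)\leq\eta(m)+x-m\leq2(x-m)$. Hence, for $m'<x\leq1$,
\[
\frac{m^2}{x^2-m^2}\leq\frac{m}{\eta(x)}\leq Cm\,g(x).
\]
For $m\leq1/2$, the left side of (\ref{cond}) is therefore at most $CmK+Cm^2$. We fix $c_2$ so that (\ref{cond}), and with it (\ref{key}), holds for all $m\leq m_K$.

Next let $h(m)=-g'(m)=\int_1^Rre^{(\delta-m)r}dr$. We claim that $h(m)\leq Ch(m')$ for $m\leq m_K$. For $m\leq\delta$ this holds with $C=e$, since $m'-m=1/R$. For $m>\delta$ we have $h(m)\leq T^2/2$, while $(m'-\delta)T\leq5$ gives $h(m')\geq\frac38e^{-5}T^2$. This proves the claim. Since $dm'/dm\geq1$, it follows that
\[
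\int_0^{m_K}h\,n\,dm\leq Cm_K^4\int_0^\infty h(m')N(m')\,dm'=Cm_K^4K\leq C.
\]

For $m>m_K=2\delta$ we have $h(m)\leq C(1+m^{-2})e^{-m/2}$. Also $n(m)\leq Cm^4$ for all $m$, by (\ref{dilate}) and the bound $n\leq C(1+m^2)$. This range therefore contributes at most a constant as well. Thus
\[
\int g\,d\tilde\mu=\int_0^\infty h\,n\,dm\leq C,
\]
which contradicts (\ref{contra}) for large $K$. This proves (\ref{liminf}).

\section{Smeared D3-brane origin}

D3-branes distributed uniformly over a transverse circle have the metric
\begin{equation}
ds_{10}^2=H^{-1/2}(-dt^2+dx_i^2)+H^{1/2}(dy^2+d\rho^2+\rho^2d\Omega_4^2),\qquad H=1+\frac{\rho_0^3}{\rho^3}.
\end{equation}
In the near-horizon region put $\rho=\rho_0\xi^{-2}$, with $\xi=1+k|z|$ and $k=1/(2\rho_0)$. In units $k=1$,
\begin{equation}
ds_{10}^2=\xi^{-3}(-dt^2+dx_i^2+dz^2)+\xi^3dy^2+\tfrac14\xi^{-1}d\Omega_4^2.
\end{equation}
The circle grows without bound, as the torus does for M5/M5. We have $w=\xi^{-5}$ and $V=1/4$. A mode that is constant on the sphere and has momentum $q$ along $y$ has $W=q^2\xi^{-6}$.

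If $\phi$ is the outgoing solution, the imaginary part of the Green's function $-\phi/\phi'$ on the brane gives
\begin{equation}
\frac{d\mu}{d(m^2)}=\frac{{\rm Im}(\bar\phi\phi')}{\pi|\phi'|^2}\bigg|_{\xi=1}.
\label{density}
\end{equation}
For $q=0$ the outgoing solution is
\[
\chi_m=\frac{i\pi}{16}(m\xi)^3H_3^{(1)}(m\xi).
\]
Its conserved flux is $w\,{\rm Im}(\bar\chi_m\chi_m')=\pi m^6/128$. As $m\to0$, we have $\chi_m\to1$ and $\chi_m'(1)\simeq m^2/4$. Hence $d\mu_0/d(m^2)\simeq m^2/8$, and
\begin{equation}
\Ds\simeq\frac{3}{8r^4}.
\end{equation}

For $q\neq0$, the outgoing solution with the same flux obeys
\[
\phi_m(\xi)=\chi_m(\xi)+q^2\int_\xi^\infty Q_m(\xi,\zeta)\,\zeta^{-11}\phi_m(\zeta)\,d\zeta,
\]
where
\[
Q_m=\frac\pi2(\xi\zeta)^3\big[J_3(m\xi)Y_3(m\zeta)-Y_3(m\xi)J_3(m\zeta)\big].
\]
For $m\leq1$ and $1\leq\xi\leq\zeta$, the small- and large-argument bounds on Bessel functions give
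\[
|\chi_m|\leq C\xi^{5/2},\qquad |Q_m(\xi,\zeta)|+|\partial_\xi Q_m(1,\zeta)|\leq C\zeta^6 .
\]
Since $\int_1^\infty\zeta^{6-11+5/2}d\zeta$ is finite, the Volterra iteration converges uniformly in $m$, and we may pass to the limit $m\to0$. The kernel becomes $(\zeta^6-\xi^6)/6\geq0$. The limiting solution therefore has $\phi_0\geq1$, and
\[
\phi_m'(1)\to-\Gamma_q,\qquad \Gamma_q=q^2\int_1^\infty\zeta^{-11}\phi_0\,d\zeta>0.
\]
Equation (\ref{density}) gives $d\mu/d(m^2)\simeq m^6/(128\,\Gamma_q^2)$. This single mode contributes
\begin{equation}
VF_q\simeq\frac{315}{16\,\Gamma_q^2\,r^8}\simeq\frac{105}{2\,\Gamma_q^2\,r^4}\,\Ds.
\end{equation}
All modes contribute positively. Combining this with (\ref{power}), we have $c\,r^{-4}\leq\Dr/\Ds\leq Cr^{-4}$ at large $r$. The exponent four is therefore optimal, even among near-horizon geometries of ten-dimensional supergravity. The example also shows that a growing warp factor does not by itself make the rotational modes compete.

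\section{Gapped origins}

Now suppose that $m_g>0$ in the metric (\ref{metric}). For each compact factor define
\begin{equation}
\Lambda_a=\sup_\phi\;\frac{\int_0^\infty(m_g^2\phi^2-\phi'^2)\,w\,dz}{\int_0^\infty e^{2A-2B_a}\phi^2\,w\,dz},
\label{Lambda}
\end{equation}
where $\phi$ ranges over nonzero smooth functions of compact support in $[0,\infty)$. This number depends on the warp factors but not on the size of $X_a$. It is a coupling constant threshold of the kind familiar for Schr\"odinger operators \cite{klaus}.

We first show that $0<\Lambda_a<\infty$. A function equal to one on $[0,Z]$ and falling to zero on $[Z,Z+1]$ makes the numerator tend to $m_g^2V$ as $Z\to\infty$. Hence $\Lambda_a>0$.

For the upper bound, note that $\cH_0$ has only one state below $m_g^2$. By oscillation theory \cite{weid}, $u=u_0(\cdot,m_g)$ has only finitely many zeros. Choose $Z>0$ beyond all of them. Integration by parts gives
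\[
\int_Z^\infty(\phi'^2-m_g^2\phi^2)\,w\,dz=\int_Z^\infty u^2\big[(\phi/u)'\big]^2w\,dz-\Big(w\frac{u'}{u}\phi^2\Big)\Big|_{Z}\geq-C\phi(Z)^2.
\]
For any $\epsilon>0$ we also have $\phi(Z)^2\leq\epsilon\int_0^Z\phi'^2dz+C_\epsilon\int_0^Z\phi^2dz$. With $\epsilon$ small, the numerator of (\ref{Lambda}) is thus at most $C\int_0^Z\phi^2w\,dz$. This is bounded by a multiple of the denominator, so $\Lambda_a<\infty$.

By the variational principle, a mode excited only on $X_a$ has spectrum below $m_g^2$ exactly when its Laplace eigenvalue is less than $\Lambda_a$. Exciting other factors raises the potential. It follows that there is a rotational state below the s-wave gap if and only if
\begin{equation}
\lambda_1(X_a)<\Lambda_a\qquad\text{for some } a,
\label{super}
\end{equation}
where $\lambda_1$ is the first nonzero eigenvalue. Since $\lambda_1$ scales as the inverse square of the size, each factor has a unique critical size, which is finite and nonzero.

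Any $j$ with spectrum below $m_g^2$ has $\lambda_{a,j}<\Lambda_a$ for all $a$, so there are finitely many such $j$. Because $\cH_j\geq\cH_0$, the min-max principle allows each of them only one state below the gap. Let its mass be $m_j$, and put $Z_j=V\mu_j(\{m_j\})>0$. The remaining states contribute at most $e^{-m_g(r-1)}\Dr(1)$ for $r\geq1$. Thus
\begin{equation}
\Dr=\sum_{0<m_j<m_g}Z_je^{-m_jr}+O(e^{-m_gr}).
\end{equation}
The s-wave correction obeys $c_\epsilon e^{-(m_g+\epsilon)r}\leq\Ds\leq Ce^{-m_gr}$ for every $\epsilon>0$ and $r\geq1$.

If (\ref{super}) holds, $\Dr/\Ds$ therefore grows exponentially, at the rate $m_g-\min_jm_j$. If it fails, the sum is empty and the ratio is $O(e^{\epsilon r})$ for every $\epsilon>0$. Combining this with (\ref{liminf}), we arrive at the general criterion:

\begin{quote}
\emph{For given warp factors, the rotational modes compete with the s-wave for some choice of the sizes of the $X_a$ if and only if $m_g>0$. In that case they dominate exponentially exactly when (\ref{super}) holds.}
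\end{quote}

In a supergravity solution the radius of a sphere is usually fixed by the field equations. The size of a Ricci-flat factor is a free parameter in the example to which we now turn.

\section{M5/M5 origin}

In units $k=1$, the near-horizon metric of two intersecting M5-branes is \cite{clp,vp}
\begin{equation}
ds_{11}^2=e^{-2|z|/3}(-dt^2+dx_i^2+dz^2+d\Omega_2^2)+e^{|z|/3}ds^2(X),
\end{equation}
where $X$ is a flat $T^4$ or a K3 surface of arbitrary size. Here
\[
w=e^{-z},\qquad V=1,\qquad m_g=\tfrac12,\qquad W=\ell(\ell+1)+q^2e^{-z},
\]
and $q^2$ runs over the Laplace spectrum of $X$, with multiplicity.

At Euclidean four-momentum $p$, the normalizable solution of the wave equation is $\phi=e^{z/2}I_\nu(2qe^{-z/2})$, with $\nu=\sqrt{(2\ell+1)^2+4p^2}$. The Green's function on the brane is
\begin{equation}
\int\frac{d\mu(m)}{m^2+p^2}=-\frac{\phi(0)}{\phi'(0)}=\frac{2I_\nu(2q)}{D_\nu(q)},\qquad
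D_\nu(q)\equiv2qI_\nu'(2q)-I_\nu(2q).
\label{green}
\end{equation}

Bound states are zeros of $D_\nu$ with $\nu>0$. For real $\nu>0$, the inverse of (\ref{green}) increases strictly with $p^2$, its derivative being $\int\phi^2w\,dz/\phi(0)^2$. For $q>0$ it is positive at $\nu=1$, where $D_1=2qI_2(2q)$. There is therefore a single zero $\nu_q\in(0,1)$ if $D_0(q)<0$, and none otherwise.

Write $D_0(q)=b(q^2)$, where
\begin{equation}
b(t)=\sum_{j=0}^\infty\frac{(2j-1)\,t^j}{(j!)^2}=-1+t+\frac34t^2+\frac5{36}t^3+\frac7{576}t^4+\cdots .
\label{b}
\end{equation}
This function is increasing for $t\geq0$, and it changes sign between $t=0.646$ and $t=0.647$. Its zero $q_c^2$ is the threshold (\ref{Lambda}) for $X$:
\begin{equation}
2q_cI_1(2q_c)=I_0(2q_c),\qquad q_c\approx0.804.
\end{equation}
For $q<q_c$ the bound states have masses and weights
\begin{equation}
m_{\ell q}^2=\ell(\ell+1)+\frac{1-\nu_q^2}{4},\qquad
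Z_q=\frac{I_{\nu_q}(2q)^2}{\int_0^\infty I_{\nu_q}(2qe^{-z/2})^2\,dz}.
\end{equation}
At $q=0$ these hold in the limit, with $\nu_0=Z_0=1$. We put $Z_q=0$ for $q\geq q_c$.

On the continuum set $\nu=-i\gamma$, with $\gamma=\sqrt{4m^2-(2\ell+1)^2}$. The Wronskian
\[
I_\nu'(x)I_{-\nu}(x)-I_\nu(x)I_{-\nu}'(x)=\frac{2\sin\pi\nu}{\pi x}
\]
shows that $D_{i\gamma}\neq0$ for $\gamma>0$. Applied to the imaginary part of (\ref{green}), it gives
\begin{equation}
\frac{d\mu}{d(m^2)}=\frac{2\sinh\pi\gamma}{\pi^2|D_{i\gamma}(q)|^2}.
\end{equation}
For $q\to0$ this reduces to $2\gamma/[\pi(1+\gamma^2)]$. The potential at all distances and for all radii is thus
\begin{equation}
\begin{split}
U(r)=-\frac{G_4M_1M_2}{r}\sum_{\ell,q}(2\ell+1)\bigg[&Z_qe^{-m_{\ell q}r}\\
&+\int_0^\infty\frac{\gamma\sinh\pi\gamma}{\pi^2|D_{i\gamma}(q)|^2}\,e^{-\frac r2\sqrt{(2\ell+1)^2+\gamma^2}}\,d\gamma\bigg].
\end{split}
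\label{exact}
\end{equation}

At large $r$, the terms with $\ell\geq1$ or $\gamma>1$ sum to $O(e^{-r/\sqrt2})$, because $\Dr(1)$ is finite. For $\gamma\leq1$, we have $D_{i\gamma}(q)\simeq\sqrt{q/\pi}\,e^{2q}$ uniformly as $q\to\infty$. With Weyl's law, this allows us to apply Laplace's method under the sum over $q$. For $q\neq q_c$, the $\ell=0$ integral is asymptotic to
\[
\frac{1}{b(q^2)^2}\,\frac{2e^{-r/2}}{\sqrt\pi\,r^{3/2}}.
\]
At $q=0$, where $b=-1$, this is the s-wave correction of \cite{clp}.

At $q=q_c$ we need the next term of $D_\nu$. Using $\partial_\nu I_\nu|_{\nu=0}=-K_0$ and $x(I_0K_1+I_1K_0)=1$, we find
\[
\partial_\nu D_\nu(q_c)\big|_{\nu=0}=2q_cK_1(2q_c)+K_0(2q_c)=\frac1{I_0(2q_c)}.
\]
The $\ell=0$ integral is then asymptotic to $I_0(2q_c)^2e^{-r/2}/\sqrt{\pi r}$. There is no discrete state at threshold, since the singularity of (\ref{green}) is only $1/\nu$.

Let $q_1^2$ be the first nonzero eigenvalue on $X$, and let $d$ be its multiplicity. As $r\to\infty$,
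\begin{equation}
\frac{\Dr}{\Ds}\simeq
\begin{cases}
\displaystyle\sum_{q\neq0}b(q^2)^{-2}, & q_1>q_c,\\[14pt]
\frac12\,d\,I_0(2q_c)^2\,r, & q_1=q_c,\\[8pt]
\frac{\sqrt\pi}{2}\,d\,Z_{q_1}\,r^{3/2}\,e^{(1/2-m_{0q_1})r},\quad & q_1<q_c.
\end{cases}
\label{regimes}
\end{equation}

For a square torus with periods $2\pi L$, we have $q=|\vec n|/L$ with $\vec n\in\mathbb{Z}^4$, and $d=8$. Restoring $k$, the critical radius is
\begin{equation}
L_c=\frac{1}{q_ck}\approx\frac{1.24}{k}.
\end{equation}
The limiting ratio in (\ref{regimes}) diverges as $(L_c-L)^{-2}$ when $L$ approaches $L_c$ from below. At $L=L_c$ the ratio grows approximately as $12.4\,kr$. For $L>L_c$ the leading correction to Newton's law is a Yukawa term from eight rotational bound states.

The radius $L=1/k$ chosen in \cite{vp} lies just below $L_c$. This explains why no bound states with torus momentum appeared there. For this radius the factor $\beta$ of \cite{vp} is
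\[
\beta=\lim_{r\to\infty}\frac{\Ds+\Dr}{\Ds}=\sum_{\vec n\in\mathbb{Z}^4}b(|\vec n|^2)^{-2}.
\]
The series (\ref{b}) gives the following contributions from the first six shells.
\begin{center}
\begin{tabular}{c|cccccc}
$t=|\vec n|^2$ & 1&2&3&4&5&6\\ \hline
multiplicity & 8&24&32&24&48&96\\
$b(t)$ & 0.90169&5.3270&13.653&27.736&50.035&83.760\\
contribution & 9.840&0.846&0.172&0.031&0.019&0.014
\end{tabular}
\end{center}
By Jacobi's four-square formula, the multiplicity of shell $t$ is at most $4t(t+1)$. For $t\geq1$, the last three displayed terms of (\ref{b}) and the arithmetic-geometric mean inequality give $b(t)\geq0.329\,t^3$. The shells with $t\geq7$ therefore contribute less than $0.052$ in total, and
\begin{equation}
11.92<\beta<11.98.
\end{equation}
This corrects the value $\beta=1.2$ quoted in \cite{vp}. Each of the eight shortest lattice vectors alone contributes about $1.23$, and the rotational modes together outweigh the s-wave by a factor of about eleven.

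\section{Conclusions}

For every metric of the form (\ref{metric}) with localized gravity, the s-wave mass gap decides whether the rotational gravitons can keep up with the s-wave at long distances. Without a gap they cannot. A power-law correction exceeds the whole rotational tower by at least four powers of $r$, and the smeared D3-brane saturates this bound. With a gap, they dominate exponentially once any compact factor passes the critical size (\ref{super}). The comparable contributions found for M5/M5 in \cite{vp} belong to the first of the three regimes in (\ref{regimes}), and enlarging that torus by a quarter takes it into the third.

Two points remain open in the general setting. For a gapless spectrum that satisfies the hypotheses of neither (\ref{power}) nor (\ref{stretch}), we have proved the bound (\ref{universal}) and the lower limit (\ref{liminf}), but not a full limit. For a general gapped spectrum at or below the critical size, we have excluded only exponential growth of the ratio. It would also be useful to include the vector and scalar modes, which requires a specific model of the source at $z=0$.

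\begin{thebibliography}{99}

\bibitem{add} N. Arkani-Hamed, S. Dimopoulos and G. Dvali, \emph{The hierarchy problem and new dimensions at a millimeter}, hep-ph/9803315.

\bibitem{rs} L. Randall and R. Sundrum, \emph{An alternative to compactification}, hep-th/9906064.

\bibitem{clp} M. Cveti\v{c}, H. L\"u and C.N. Pope, \emph{Domain walls with localised gravity and domain-wall/QFT correspondence}, hep-th/0007209.

\bibitem{vp} J.F. V\'azquez-Poritz, \emph{Rotational graviton modes in the brane world}, hep-th/0202029.

\bibitem{cehs} C. Cs\'aki, J. Erlich, T.J. Hollowood and Y. Shirman, \emph{Universal aspects of gravity localized on thick branes}, hep-th/0001033.

\bibitem{mq} E. Meg\'{\i}as and M. Quir\'os, \emph{The continuum linear dilaton}, arXiv:2104.10260.

\bibitem{fmq} S. Fichet, E. Meg\'{\i}as and M. Quir\'os, \emph{On continuum effective field theories, gravity and holography}, arXiv:2208.12273.

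\bibitem{ks} A. Kehagias and K. Sfetsos, \emph{Deviations from the $1/r^2$ Newton law due to extra dimensions}, hep-ph/9905417.

\bibitem{mv} T. Multam\"aki and I. Vilja, \emph{Warped and compact extra dimensions: 5D branes in 6D models}, hep-th/0207263.

\bibitem{drt} S.L. Dubovsky, V.A. Rubakov and P.G. Tinyakov, \emph{Brane world: disappearing massive matter}, hep-th/0006046.

\bibitem{fkp} M. Fraas, D. Krej\v{c}i\v{r}\'{\i}k and Y. Pinchover, \emph{On some strong ratio limit theorems for heat kernels}, arXiv:0912.4337.

\bibitem{be} C. Bachas and J. Estes, \emph{Spin-2 spectrum of defect theories}, arXiv:1103.2800.

\bibitem{weid} J. Weidmann, \emph{Spectral Theory of Ordinary Differential Operators}, Lecture Notes in Mathematics 1258, Springer (1987).

\bibitem{dk} C. Davis and W.M. Kahan, \emph{The rotation of eigenvectors by a perturbation. III}, SIAM J. Numer. Anal. {\bf 7} (1970) 1.

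\bibitem{fk} S. Foss and D. Korshunov, \emph{Lower limits and equivalences for convolution tails}, math/0510273.

\bibitem{klaus} M. Klaus and B. Simon, \emph{Coupling constant thresholds in nonrelativistic quantum mechanics. I}, Ann. Phys. {\bf 130} (1980) 251.

\end{thebibliography}

\end{document}
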